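\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cc}{\mathsf c}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stable Type I blowups from degenerate data]{Stable Type I blowups from degenerate data of the generalized Constantin--Lax--Majda model with a small negative parameter}
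\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the generalized Constantin--Lax--Majda model with a small parameter $a<0$ blows up from data with a degenerate zero. For $a=0$ such data produce a two-scale Type II blowup with a singular outer profile, and computations of Huang, Tong and Wang suggested the same for $a<0$. We prove that, for every datum in an explicit class and all sufficiently small $a<0$, the solution instead develops a one-scale, Type I, asymptotically self-similar blowup. The class includes half-line data with a finite vanishing order. The singularity forms away from the zero, and its profile is smooth and strictly negative. The blowup persists under all small perturbations, with no symmetry or vanishing condition. The two scales of the case $a=0$ lock at an exponentially large ratio, and $(T-t)\|\omega(t)\|_{L^\infty}$ tends to $(2\sqrt e+o(1))e^{1/(2|a|)}$. The proof recasts the model as the motion of a plane curve and establishes a maximum principle for a local prediction of the blowup time.
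\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the generalized Constantin--Lax--Majda (gCLM) model
\begin{equation}\label{gclm}
\omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\omega(y)}{x-y}\dd y,\qquad u(0,t)=0.
\end{equation}
It is a one-dimensional analogue of the 3D Euler vorticity equation, in which $a$ weighs transport against stretching. The cases $a=0$, $a=1$ and $a=-1$ go back to \cite{CLM}, \cite{DG} and \cite{CCF}, and the whole family to \cite{OSW}.

A blowup at time $T$ is of \emph{Type I} if $(T-t)\|\omega(t)\|_{L^\infty}$ stays bounded, and of \emph{Type II} otherwise. The best understood singularities of \eqref{gclm} are of Type I. They form at a simple zero of an odd datum and are described by a solution of the profile equation
\begin{equation}\label{profile}
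(\gamma X+aU)\Omega_X=(U_X-1)\Omega,\qquad U_X=H\Omega,\qquad U(0)=0.
\end{equation}

Much less is known when the zero is degenerate. For $a=0$, Huang, Qin and Wang \cite{HQW} showed that a thin traveling wave runs into the zero and produces a Type II blowup with two spatial scales. This resembles a scenario computed for the Euler equations in \cite{HH}, so it matters whether it survives the addition of transport. Huang, Tong and Wang \cite{HTW} raised this question for \eqref{gclm}. For $a=0$ they proved that the outer profile tends to a sum of Dirac masses. For $a<0$ they found explicit singular profiles and traveling waves, and their simulations pointed again to a two-scale Type II blowup at the zero.

We answer the question for small $a<0$ and for a class of data that includes half-line data with a finite vanishing order. The answer differs from that prediction. Our main contributions, stated precisely in Theorem \ref{main}, are as follows.
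\begin{enumerate}
\item The wave never reaches the zero. It collapses earlier, at the Type I rate, and the solution stays bounded near the zero. For these data the Type II blowup of the case $a=0$ is thus destroyed by arbitrarily weak transport of negative sign.
\item The collapse is asymptotically self-similar, with a smooth solution of \eqref{profile} that \emph{vanishes nowhere}. It occurs for an open set of data, which contains data without any zero.
\item We compute the limit of $(T-t)\|\omega\|_{L^\infty}$ to leading order. It is exponentially large in $1/|a|$, and the peak of the profile is close to a traveling wave. This accounts for the two-scale appearance of the blowup.
\end{enumerate}
The data are not assumed to be near any self-similar solution. We follow them from the formation of the wave to the singularity.

The limits of the result should be stated as well. How small $|a|$ must be depends on the datum. We do not treat odd data or zeros of infinite order, except for those in the open set of (2). In particular, we do not decide the specific cases simulated in \cite{HTW}, where $-1\le a\le-0.1$. Nor do we prove that the profile is independent of the datum.

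Section \ref{sec:main} reviews earlier work and states the theorem. Section \ref{sec:curve} introduces the moving curve, and Section \ref{sec:boot} sets up a continuity argument. Sections \ref{sec:traj} and \ref{sec:max} close that argument, and Section \ref{sec:conv} completes the proof. The singular integral estimates are in the appendix.

\section{Self-similar blowups with degenerate initial data}\label{sec:main}

\subsection{Earlier results}
Blowup for $a<0$ was proved by Castro and C\'ordoba \cite{CC}. Smooth self-similar profiles for small $|a|$ were constructed by Elgindi and Jeong \cite{EJ}, and stable self-similar blowup in that range was established in \cite{EGM,CHH}. Profiles for all $a\le1$ were obtained in \cite{HQWW}. Huang and Li \cite{HL} recently proved their finite-codimensional stability, and Hou, Qin and Song \cite{HQS1,HQS2} treated the circle and the range near $a=3/2$. All these profiles are odd. We know of no earlier construction of a regular blowup profile without zeros, and of no earlier determination of the blowup from degenerate data for any $a<0$.

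The closest observation concerns another equation. For the Hou--Luo model with degenerate data, Chen, Huang and Li \cite{CHL} found numerically that a self-similar $L^\infty$ blowup comes first, and that the singular profile arises only in a later, weak continuation. Our theorem establishes a first stage of this kind for \eqref{gclm}.

\subsection{The main theorem}
Let $\mathbb X=\{\omega:\langle x\rangle^2\omega\in H^3(\R)\}$. We use the following standard consequences of the $H^3$ energy estimate for $\langle x\rangle^2\omega$. Equation \eqref{gclm} is locally well posed in $\mathbb X$, and a solution continues as long as $\omega$ and $u_x$ are bounded in $C^1$. On compact time intervals, $\langle x\rangle^2\omega$ depends continuously on $(a,\omega_0)$ in $C^{2,\alpha}$ for every $\alpha<1/2$.

\begin{assumption}\label{ass}
The datum $\omega_0\in\mathbb X$ satisfies:
\begin{enumerate}[label=(\roman*)]
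\item $\omega_0(x)=-x^k\phi(x)$ on some interval $[0,r_0]$, where $k\ge2$, $\phi\in C^3$ and $\phi>0$;
\item $H\omega_0(0)>0$, $(H\omega_0)'(0)>0$, and $H\omega_0(x)<H\omega_0(0)$ at every other zero $x$ of $\omega_0$.
\end{enumerate}
\end{assumption}

Condition (ii) says that the solution for $a=0$ first blows up at the origin alone, with the wave arriving from the right. It is automatic if $\omega_0=0$ on $(-\infty,0]$ and $\omega_0<0$ on $(0,\infty)$, which is the setting of \cite[Corollary 2.5]{HTW}. An analytic example is $\omega_0=-x^2e^{-(x-1)^2}$. For $a=0$ all these data blow up at the Type II rate $(T-t)^{-k}$.

\begin{theorem}\label{main}
Let $\omega_0$ satisfy Assumption \ref{ass}. There are $a_0,c>0$ such that, for every $a\in(-a_0,0)$, the solution of \eqref{gclm} blows up at a finite time $T$, and the following hold.
\begin{enumerate}
\item There are $\gamma\in(1,1+e^{-c/|a|})$, a function $\Omega\in C^\infty(\R)$ and a curve $x(t)\to x_*>0$ such that
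\[
(T-t)\,\omega\big(x(t)+(T-t)^\gamma X,t\big)\longrightarrow\Omega(X)\quad\text{in }C^2_{\rm loc}(\R)\text{ as }t\to T^-.
\]
\item $\Omega$ solves \eqref{profile}, $\Omega<0$ on $\R$, and $|X|^{1/\gamma}\Omega$ has finite nonzero limits at $\pm\infty$. The velocity $\gamma X+aU$ has the sign of $X$.
\item $(T-t)\|\omega(t)\|_{L^\infty}\to\|\Omega\|_{L^\infty}$. Both $\omega$ and $H\omega$ stay bounded outside every neighborhood of $x_*$, and in particular near the origin.
\item As $a\to0^-$,
\[
\|\Omega\|_{L^\infty}=\big(2\sqrt e+o(1)\big)\,e^{1/(2|a|)},
\]
and $\Omega/\|\Omega\|_{L^\infty}$ tends locally uniformly to $-1/(1+X^2)$ after an affine change of $X$.
\item For each such $a$, the solution from every datum in a neighborhood of $\omega_0$ in $\mathbb X$ blows up and satisfies \emph{(1)--(3)}, with its own $T,\gamma,x_*$ and $\Omega$.
\end{enumerate}
\end{theorem}

By (3), no rescaling $(T-t)\omega((T-t)^{\gamma'}X,t)$ about the origin with $\gamma'>0$ has a nonzero limit, singular or not. The two-scale ansatz of \cite{HTW}, whose amplitude is $(T-t)^{\hat\lambda}$ with $\hat\lambda<-1$, also fails for these solutions. By (5), the same blowup occurs for some data in $C_c^\infty(0,\infty)$ and for some strictly negative smooth data. The latter are globally regular when $a=0$.

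\subsection{The mechanism}
This subsection is formal and is not used in the proof. Put $b=-a$, and let $1/\ell(t)$ be the height of the wave. Describe a particle ahead of the wave by $d=1/u_x$, which is proportional to its distance from the peak. We shall find that
\[
d'\approx-\Big(\frac12+b\log\frac d\ell\Big).
\]
The first term is the speed of the wave for $a=0$, and the second is the attraction exerted by the wave. The total speed equals $1$ at the distance $\Lambda\approx e^{1/(2b)}\ell$.

As the wave enters weaker vorticity it grows, and $\Lambda$ eventually falls below the distance to the zero. From then on the zero plays no role. The wave collapses onto a particle with nonzero vorticity. In a self-similar collapse this vorticity grows like $(T-t)^{-1}$, so $d=T-t$ and $d'=-1$. Hence $\Lambda\asymp T-t$, which is the Type I rate with an exponentially large constant.

\section{The model as the motion of a curve}\label{sec:curve}

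Write $b=-a>0$, $\rho=-\omega$, $w=u_x$ and $D=\partial_t-bu\partial_x$, so that $D\rho=w\rho$. Let $\cC f(z)=\frac1\pi\int f(y)(y-z)^{-1}\dd y$ for $\Im z>0$. The function $h=\cC\rho$ has boundary values $w+i\rho$. We apply $\Re\cC$ to the equation and use that $h^2$ is holomorphic. This gives
\begin{equation}\label{riccati}
Dh=\tfrac12h^2+bQ,\qquad Q=\frac1\pi\int\frac{u(y)-u(x)}{y-x}\rho'(y)\dd y=-\tfrac12\Re h^2+\cK(u,\rho),
\end{equation}
where $\cK(u,\rho)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(y)-u(x)}{(y-x)^2}\rho(y)\dd y$. Identities of this type appear in \cite{CC,SV}.

For $b=0$, equation \eqref{riccati} is solved by passing to $1/h$, as in \cite{CLM}. We use the same substitution for $b>0$. Set
\[
G=-1/h=R+iE,\qquad q=|G|^2Q,\qquad \cc=(R^2-E^2)/|G|^2 .
\]
Then $w=-R/|G|^2$, $\rho=E/|G|^2$, and
\begin{equation}\label{flow}
DR=V:=\tfrac12+bq\cc,\qquad DE=SE,\quad S:=\frac{2bqR}{|G|^2},\qquad V-RS=\tfrac12-bq .
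\end{equation}
The function $q$ is unchanged when $h$ is multiplied by a positive constant, and it is covariant under increasing affine changes of $x$.

Near the origin the curve $x\mapsto G(x,t)$ will be a graph $E=E(R,t)$ of small slope. A horizontal line corresponds to the traveling wave of the case $b=0$. From now on, all functions other than $G,h,\rho,u$ are regarded as functions of $(R,t)$. We write $d=-R$, so that $D=\partial_t+V\partial_R=\partial_t-V\partial_d$.

Where $E>0$, put $\eta=\log E$ and $\Pi=-\eta_t=V\eta_R-S$. Then
\[
\eta_t+\tfrac12\eta_R=bqN,\qquad N=\frac{2R}{|G|^2}-\cc\,\eta_R=-\frac{w+\cc\Pi}{V}.
\]
The derivative of the first expression for $N$ with respect to $\eta$ is $N_\eta=-4RE(E-RE_R)/|G|^4$. Define
\[
\ell(t)=E(0,t),\qquad \tau=-\log\ell,\qquad p=\tau'=\Pi(0,t),\qquad\theta=1/p .
\]
Thus $1/\ell$ is the value of $\rho$ at the point $x_s(t)$ where $R=0$. Our main unknowns are
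\[
\cT=t+\frac{1-R\eta_R}{\Pi},\qquad \cT_0=\cT(0,t)=t+\theta,\qquad s=V\cT_d .
\]
If $E=(T-t)\bar E(R/(T-t))$, then $\cT\equiv T$. So $\cT$ is a local prediction of the blowup time, and $s$ measures the failure of self-similarity. We also use
\[
W=1-R\eta_R+\theta\eta_t=\Pi(\cT-\cT_0),\qquad F=EW=\theta E_t+E-RE_R,\qquad g=\theta q_t-Rq_R .
\]
The last identity in \eqref{flow} gives $V(1-R\eta_R)=\frac12-bq+d\Pi$. Hence
\begin{equation}\label{alg}
\cT=t+\frac1V\Big(d+\frac{\frac12-bq}{\Pi}\Big),\qquad
\Pi=\frac{\frac12-bq}{V(\cT-t)-d}=\frac{\frac12-bq-VW}{V\theta+R}.
\end{equation}
Now differentiate the equation for $\eta$ along time translations, and along dilations of $(R,E,t)$ centered at the time $\cT_0$. We obtain
\begin{align}
D\Pi&=-bq_tN+bqN_\eta\Pi,\label{eqPi}\\
DW&=-\cT_0'\Pi+bNg+bqN_\eta W,\label{eqW}\\
D\cT&=\frac{bN}{\Pi}\big(q_t(\cT-\cT_0)+g\big).\label{eqT}
\end{align}
The third equation follows from the first two.

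\section{The bootstrap assumptions}\label{sec:boot}

\subsection{Parameters and notation}
Set $N_0=100k$, $\sigma=1/(20N_0)$ and $\alpha=\sigma/10$. The remaining parameters are chosen in the order
\[
\epsilon,\ r,\ K,\ \kappa,\ C_1,\ \beta,\ C_*,\ A,\ \delta,\ b .
\]
Each depends on $\omega_0$ and the preceding ones. The parameters $K,C_1,C_*,A$ are large, and the others are small. Until Section \ref{sec:conv}, implicit constants do not depend on $\delta$, $b$ or the time interval. Until Section \ref{sec:max} they do not depend on $C_*$ or $A$ either.

The particle at $x=0$ is at rest and has $E=0$. Let $d_0(t)=1/w(0,t)$ be its value of $d$. Define
\begin{gather*}
\Lambda=e^{1/(2b)}\ell,\qquad L=\min\{d_0,K\Lambda\},\qquad\nu=\ell/L,\qquad [z]=\max\{z,e^{-1/b}\},\\
Z=|R|+\ell,\qquad n=Z/\ell,\qquad J=(1+|R|/L)^{1/2},\qquad\varsigma=n^{-1/20}+[\,|R|\,]^{1/20},\\
\mu=\ell/|G'(x_s)|,\qquad Y=|x-x_s|+\mu .
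\end{gather*}
We work with the zone ahead of the wave and the inner zone,
\[
\cA=\{0\le d<L\},\qquad \cI=\{|R|\le\kappa\theta\}.
\]

Let $|f|_j(R)$ be the $C^{j,\alpha}[-1,1]$ norm of $\zeta\mapsto f(R+\zeta Z/4)$. We write $f=O_j(m)$ if $|f|_j\lesssim m$. For functions of $x$ we use the same notation with $Y$ in place of $Z$. H\"older seminorms are estimated by following pairs of particles. On a zone, they refer to pairs in that zone.

\subsection{The initial time}
For $b=0$ we have $G(t)=G(0)+t/2$. By Assumption \ref{ass}, this solution exists until $T^*=2/H\omega_0(0)$, and $h^*=h(T^*)$ is regular in the closed half-plane away from the origin. Near the origin, $G^*=-1/h^*$ is $C^{2,1/2}$, with $G^*(0)=0$ and $(G^*)'(0)>0$. We rescale $x$ so that $(G^*)'(0)=1$.

Put $t_0=T^*-\delta$, and label particles by $\xi=R(t_0)+d_0(t_0)$. For $b=0$, the curve at time $t_0$ is that of $G^*$ shifted by $-\delta/2$. The formula $\rho=\rho_0\exp\int w\dd t$ along trajectories preserves the form of the zero. By continuity in $b$, the following therefore hold at $t_0$:
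\begin{itemize}
\item[(I1)] $d_0\asymp\delta$, the function $E$ is bounded in $C^{2,\alpha}$, and $E=E_R=0$ at $\xi=0$.
\item[(I2)] For $0<\xi\le4\delta$ we have $E\asymp\xi^k$ and $\Pi\asymp1/\xi$. The functions $\xi\eta_R$ and $\xi\Pi$ are bounded in $C^{1,\alpha}$ at scale $\xi$. On $\cA$, $V\Pi_d/\Pi^2=1/k+o(1)$ and $s=1-1/k+o(1)$ as $\delta,b\to0$.
\end{itemize}
For the same reason, $1/\Pi$ extends at all times to a $C^1$ function up to $d=d_0$, where it vanishes.

\subsection{The assumptions}
Let $\tau_2=3/b$, and define
\[
\cB(t)=e^{50-\beta(\tau-\tau_2)_+},\qquad \bar p=L^{-1}\max\big\{C_1,\ \nu^{-\epsilon}e^{-(\tau-2/b)_+/2}\big\}.
\]
We consider the following conditions.
\begin{itemize}
\item[(B1)] $[L]^{N_0}\le\nu\le[L]^{1/3}$.
\item[(B2)] $0<p\le\bar p$ and $\theta\le\frac K4\min\{d_0,\Lambda\}$.
\item[(B3)] $\Pi>0$ and $|s|\le\cB$ on $\cA$.
\item[(B4)] On $|x|\le r$: $R_x>0$, $|E_R|_1\le\epsilon\varsigma$ and $|YG''/G'|_0\le1/10$.
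\item[(B5)] On $|x|\le r$: $|F|_1\le C_*\cB\,pZ^2n^{-\sigma/2}$.
\item[(B6)] $\|h-h^*\|_{C^{2,\alpha}(r/2\le|z|\le4r)}\le r$ and $\|\langle x\rangle^2\rho\|_{C^{2,\alpha}(|x|\ge r/2)}\le C_r$.
\end{itemize}
Here $C_r=1+4\|\langle x\rangle^2\Im h^*\|_{C^{2,\alpha}(|x|\ge r/4)}$. By (I1) and (I2), these conditions hold strictly at $t_0$. There $\ell\asymp\delta^k$ and $\theta\sim\delta/k$, and $W$ vanishes at $R=0$ and is bounded in $C^{1,\alpha}$ at scale $\theta$ on $\cI$.

\begin{proposition}\label{close}
If \emph{(B1)--(B6)} hold on $[t_0,t_1]$, then they hold strictly there. Consequently they hold on the whole interval of existence $[t_0,T)$.
\end{proposition}

We assume (B1)--(B6) until the end of Section \ref{sec:max}. They imply $|G|\asymp Z$ and
\begin{equation}\label{basic}
|E|_2\lesssim\varsigma Z,\qquad\varsigma\lesssim n^{-\sigma}J^{1/5},\qquad\ell\ge L^{N_0+1},\qquad 4/K\le pL\le\nu^{-\epsilon}.
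\end{equation}
In particular $p\ell$ is small, and $pZ\lesssim n^\epsilon$ for $|R|\le L$. All the information that we need about nonlocal terms is contained in the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{nonlocal}
On $|x|\le r$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $|YG''/G'|_0\le C\epsilon\varsigma$, $Z\asymp Y|G'|$, and $Z^\alpha\lesssim|G'|\lesssim Z^{-\alpha}$.
\item $Rq_R=1+O_1(n^{-\sigma/2}J^{1/5})$, and $|q|_2\lesssim1$ for $n\le10$. Hence $q=\log n+O(J^{1/5})$.
\item $|g|_1\lesssim C_*\cB\,pZn^{-\sigma/3}$. Moreover, $\Xi=(\theta G_t+G)/G'$ differs from a real affine function of $x$ by $O_1(C_*\cB\,pZYn^{-\sigma/2})$.
\item \emph{(B6)} holds strictly, and so do \emph{(B4)} and \emph{(B5)} for $|x|\ge r/2$. For every fixed $\varphi\in C_c^\infty$, $\frac{\mathrm d}{\mathrm dt}\int\rho\varphi=O(L^{-1/2})$.
\end{enumerate}
The constants in \emph{(b)} do not depend on $K$.
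\end{lemma}

Part (a) improves the last bound in (B4). Since $b\log(L/\ell)\le\frac12+b\log K$, part (b) yields
\begin{equation}\label{coef}
|V|_2+Z|S|_2\le CJ,\qquad|V_R|_1\lesssim bJ/Z,\qquad|bqN_\eta|_1\lesssim bn^{-\sigma}J/Z .
\end{equation}
The constant $C$ here is absolute, because every other constant is multiplied by $b$. For a fixed large $C_0$, chosen next, we also get
\begin{equation}\label{speed}
0.49\le V\le1.01\quad\text{for }|R|\le2C_0L,\qquad L'\le-0.49 .
\end{equation}
The second bound holds because $d_0'=-V$, while $(K\Lambda)'=-Kp\Lambda\le-4$.

\section{Estimates along trajectories}\label{sec:traj}

\subsection{Motion of the particles}
Suppose that $|R|\ge C_0L$ for some particle at time $t'$. By \eqref{speed},
\[
\int_{t'}^{t_1}\frac JZ\dd t\lesssim\Big(\frac{L(t')}{|R(t')|}\Big)^{1/2}
\]
as long as $R$ stays comparable to $R(t')$. If the absolute constant $C_0$ is large, $R$ therefore changes by less than ten percent afterwards. We call such a particle \emph{frozen}. Before freezing, a particle moves with speed $V\in[0.49,1.01]$. So if a particle has $R\le\ell$ at time $t$, then for $t'\le t$ and fixed $j>0$,
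\begin{equation}\label{int}
\int_{t_0}^t\frac{J}{Z^{1+j}}\lesssim Z(t)^{-j},\qquad\int_{t'}^t\frac JZ\lesssim1+\Big|\log\frac{Z(t')}{Z(t)}\Big|,\qquad\frac{\partial R(t')}{\partial R(t)}\asymp\Big(\frac{Z(t')}{Z(t)}\Big)^{O(b)} .
\end{equation}
Particles leave $\cA$ but never enter it, because $D(d-K\Lambda)\ge2$ on $d=K\Lambda$.

At $R=0$ we have $N=p/V$, so \eqref{eqT} gives $\cT_0'=s+bg/V$ there. Hence
\begin{equation}\label{thetaprime}
|1+\theta'|=|\cT_0'|\le2\cB .
\end{equation}
Take $\kappa$ small. A particle then crosses $\cI$ at most once, from left to right, in a time $O(\kappa\theta)$. During the crossing $\theta$, $\ell$ and $\cB$ change by bounded factors, and $\int(b/Z+p)\dd t\lesssim1$. By (B2) and Lemma \ref{nonlocal}(b), we may also require that $\kappa\theta\le L/4$ and $\frac12-bq\ge b$ on $\cI$.

\subsection{Ahead of the wave}

\begin{lemma}\label{ahead}
\begin{enumerate}[label=(\alph*)]
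\item For $-\ell\le d\le d_0/2$ we have $|\eta_R|_1+|\Pi|_1/J\lesssim1/Z$.
\item For $d\ge d_0/2$ we have $|E|_2\le Cd^{3/2}$, with $C$ depending only on $\omega_0$.
\item $E\lesssim\ell n^{2/3}$ on $\cA$, and $E\lesssim e^{-1/(6b)}d$ for $L\le d\le d_0/2$.
\item $\ell\lesssim d_0^{3/2}$, and \emph{(B1)} holds strictly. For $\tau\ge2/b$ we have $L=K\Lambda\le d_0/C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E(\xi,t_0)e^\Sigma$, where $\Sigma=\int_{t_0}^tS$ along the trajectory. Differentiate $\Sigma$ and $\log\xi_R=-\int V_R$ under the integral sign. By \eqref{coef} and \eqref{int},
\[
|\Sigma_R|_1\lesssim1/Z,\qquad|\partial_R\log\xi_R|_0\lesssim b/Z,\qquad\xi_R\asymp Z^{O(b)} .
\]
Also $\Sigma\le C$, because $S\le0$ except where $n\lesssim1$ or the particle is frozen. We have $\xi=\int_d^{d_0}\xi_R$. For $d\le d_0/2$ this gives $\xi\gtrsim Z\xi_R$, and (a) follows from (I2). For $d\ge d_0/2$ it gives $|\xi|+d\xi_R\lesssim d^{3/4}$, and (b) follows from (I1).

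On $\cA$ we have $\Pi>0$, so for $d\ge\ell$,
\[
\eta_d\le-\frac SV\le\frac1d\Big(\frac{4b\log n}{1+2b\log n}+O(b)\Big).
\]
The mean of $4z/(1+2z)$ over $[0,z_1]$ is less than $2/3$ for $z_1\le0.51$. Integrating gives the first bound in (c). A particle with $L\le d\le d_0/2$ left $\cA$ through $d=K\Lambda$, where $E/d\lesssim e^{-1/(6b)}$. By \eqref{flow}, $D\log(E/d)=(\frac12-bq)/d$. For large $K$ this is negative until the particle freezes, and its integral is bounded afterwards. This proves (c).

For the particle at $R=0$ we get $\ell\lesssim\xi^2\lesssim d_0^{3/2}$. This implies the strict upper bound in (B1). It also gives $\Lambda/d_0\lesssim e^{1/(2b)-\tau/3}$, which is the last claim in (d).

It remains to improve the lower bound in (B1). While $b\tau\le1/24$, the same particle has $\xi\asymp d_0$ and
\[
|\Sigma|\le2b\sup|q|\int\frac{\mathrm dt}{|G|}\le12b\tau^2\le\frac\tau2 .
\]
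Thus $\tau\le2k\log(1/d_0)+C$, which gives the strict bound in this range. It also shows that $L\le d_0\lesssim e^{-1/(48kb)}$ once $b\tau\ge1/24$. From then on $[L]^{N_0}\ll e^{-1/(2b)}/K\le\nu$.
\end{proof}

\subsection{The inner zone}

\begin{lemma}\label{inner}
On $\cI$ we have
\[
|W|_1\lesssim\cB pZn^\alpha,\qquad|E|_2\lesssim Zn^{-1/3+\alpha},\qquad|E_R|_1\lesssim(b+p\ell)^{1/10}n^{-1/5}.
\]
On $\cI\cap\cA$ we have $\Pi\asymp p(\frac12-bq)$ and $|\Pi_d|\lesssim p/Z$. On $\cA\cap\{\kappa\theta/2\le d\le d_0/2\}$ we have $|W|_1\lesssim\cB$ whenever $d\asymp\theta$, which is always the case for $\tau\ge\tau_2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the last claim.} For $\tau\le\tau_2$ it follows from Lemma \ref{ahead}(a), since $\cB$ is constant. For $\tau\ge\tau_2$, (B2) gives $d\asymp\theta\asymp\Lambda$ in this region. The identity $W=\Pi(\cT-\cT_0)$ and (B3) give $|W|+d|W_R|\lesssim\cB$.

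Let $\Delta$ denote the difference between two particles at distance $l$. Differentiating \eqref{eqW} gives
\[
|D\Delta W_R|\lesssim(b/d)|\Delta W_R|+\cB\,(l/d)^\alpha d^{-2}.
\]
Integrate from the time when $\tau=\tau_2$. Backward along the trajectories, $d$ grows like $e^{-\tau}$, while $\cB$ grows only like $e^{-\beta\tau}$ and $l$ changes like $e^{O(b)\tau}$. Hence $|\Delta W_R|\lesssim\cB(l/d)^\alpha/d$.

\textbf{Step 2: pointwise bounds on $\cI$.} For $d\ge0$, (B3) gives $V(\cT-t)-d\asymp\theta$. By \eqref{alg}, we obtain the stated bounds on $\Pi$ and $\Pi_d$, and then $|W_R|\lesssim\cB p$.

For $R\ge0$ we use the last formula in \eqref{alg}. As long as $|W|\le1$, it gives
\[
|\Pi|\lesssim p,\qquad|\Pi_R|\lesssim p\,(b/Z+p+|W_R|).
\]
Since $W=0$ at $R=0$, integration of \eqref{eqW} yields $|W|\le C\cB pR$, with $C$ independent of $\kappa$. Thus $|W|\le1/2$ for small $\kappa$. Differentiating \eqref{eqW}, and using \eqref{coef} and Lemma \ref{nonlocal}(c), we find
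\[
|DW_R|\lesssim(b/Z+p)\big(|W_R|+\cB p\big)+bC_*\cB p\,n^{-\sigma/3}/Z .
\]
Gronwall's inequality gives $|W_R|\lesssim\cB p$ on all of $\cI$.

\textbf{Step 3: the H\"older seminorm.} The differentiated equation is linear in $W_R$, and so
\[
|D\Delta W_R|\lesssim(b/Z+p)|\Delta W_R|+\cB p\,(l/Z)^\alpha/Z .
\]
Step 1 and (I2) control $\Delta W_R$ on entry into $\cI$ and at time $t_0$. Hence $|\Delta W_R|\lesssim\cB p(l/\ell)^\alpha$ for $l\ll\ell$. For larger $l$ this bound follows from Step 2. Therefore $|W|_1\lesssim\cB pZn^\alpha$ and $|\Pi|_1\lesssim pn^\alpha$.

\textbf{Step 4: the curve.} We have $\eta_R=(S+\Pi)/V$ and $\int_\cI|\Pi|\dd R\lesssim1$. The integration in Lemma \ref{ahead}(c) now gives $E\lesssim\ell n^{2/3}$ on both sides of $R=0$. Moreover, $Z|\eta_R|_1\lesssim b\log(en)+pZn^\alpha$. The bounds on $E$ follow, since $pZ\le(p\ell)^{1/10}n^{1/10}$ on $\cI$.
\end{proof}

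\subsection{The wake and the outer zone}

\begin{lemma}\label{outer}
\emph{(B4)} and \emph{(B5)} hold strictly.
\end{lemma}

\begin{proof}
By Lemma \ref{nonlocal}, we need only bound $E_R$ and $F$ for $|x|\le r/2$.

\textbf{Step 1: the slope.} On $\cI$, Lemma \ref{inner} gives $|E_R|_1\le\epsilon\varsigma/2$. To the left of $\cI$ the same follows from Lemma \ref{ahead}, because $n$ is large there and $r$ is small.

To the right of $\cI$, regard $DE=SE$ as a linear transport equation. By \eqref{coef}, the norm $|E|_2$ grows after a time $t_e$ by a factor of at most
\[
C\big(Z/Z(t_e)\big)^3\exp\Big(C\int_{t_e}^tJ/Z\Big).
\]
For a particle to the right of $\cI$ at time $t_0$, this gives $|E|_2\lesssim R^2$. The constant depends only on $\omega_0$ unless $R\lesssim\delta$, so this bound suffices.

For a particle that leaves $\cI$ at time $t_e$, we have $Z(t_e)\gtrsim\nu^\epsilon L$, with $\nu$ and $L$ evaluated at $t_e$. The particle stays in $Z\lesssim L$, so the growth factor is $O(\nu^{-C\epsilon})$. By Lemma \ref{inner} and (B1),
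\[
|E|_2/Z\lesssim\nu^{1/4}\lesssim[R]^{1/13}.
\]
Since $R\lesssim\delta$, we again get $|E_R|_1\le\epsilon\varsigma/2$.

\textbf{Step 2: the function $F$.} We show that (B5) holds with a constant independent of $C_*$. On $\cI$, and on $\cA$ for $\tau\ge\tau_2$, this follows from $F=EW$, \eqref{basic} and Lemma \ref{inner}. Outside $\cI$ we have $pZ\gtrsim1$, and \eqref{coef} gives $|E_t|_1\lesssim J\varsigma$. Hence $|F|_1\lesssim\varsigma Z$. By \eqref{basic}, this suffices for $\tau\le\tau_2$.

Now let $\tau\ge\tau_2$, and consider a particle outside $\cA\cup\cI$. Let $t_e$ be the later of its exit time and the time when $\tau=\tau_2$. Then $|F|_1\lesssim\cB\varsigma Z$ at $t_e$. Afterwards $Z\asymp Z(t_e)\gtrsim L(t_e)$ and $\int J/Z\lesssim1$. For an exit through $d=K\Lambda$, this is because $d-K\Lambda/2$ increases until the particle freezes. By \eqref{eqW},
\[
DF=\cT_0'E_t+bENg+(S+bqN_\eta)F,\qquad|EN|_1\lesssim\varsigma .
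\]
Since $\int pn^{-\sigma/3}\dd t=\int n^{-\sigma/3}\dd\tau\lesssim1$, we obtain $|F|_1\lesssim\cB(t_e)\varsigma(t_e)Z$. Finally, at the current time,
\[
\cB(t_e)\lesssim\cB(t)(pZ)^\beta,\qquad \varsigma(t_e)\lesssim n^{-\sigma}(pZ)^{1/8}.
\]
This proves the claim, and we choose $C_*$ accordingly.
\end{proof}

\section{A maximum principle for the predicted blowup time}\label{sec:max}

It remains to improve (B2) and (B3). Put $\fe=n^{-\sigma/4}$ and $\cA'=\cA\cap\{d\ge A\ell\}$. Backward trajectories from $\cA'$ stay in $\cA'$, since $d/\ell$ decreases inside $\cI$. Equation \eqref{eqPi} reads
\[
D\Pi=f+(m+bqN_\eta)\Pi,\qquad f=\frac{bq_tw}{V},\qquad m=\frac{bq_t\cc}{V}.
\]
Recall that $q_t=p(Rq_R+g)$. By Lemma \ref{nonlocal} and \eqref{basic}, on $\cA'$ we have
\begin{equation}\label{exp}
\begin{gathered}
Vf=\frac{bp}{d}\big(1+O_1(\fe)\big),\qquad Vm=bp\big(1+O_1(\fe)\big),\qquad V_d=\frac bd\big(1+O(\fe)\big),\\
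V_t/V=m+O(b\fe/d),\qquad bqN_\eta=O_1(b\fe/d).
\end{gathered}
\end{equation}
We take $A$ so large that every term $O(\fe)$ below is less than $1/100$ on $\cA'$. Then $f>0$, so $\Pi$ stays positive on $\cA'$. On the rest of $\cA$ it is positive by Lemma \ref{inner}.

Inside $\cI$ we have $\int\fe\dd t/d\lesssim1$ along trajectories in $\cA'$. Outside $\cI$ we have $n\gtrsim\nu^{\epsilon-1}$, and $\nu\lesssim e^{-\tau/3}+e^{-1/(2b)}$ by Lemma \ref{ahead}(d). Hence, for any fixed $C$ and small $\delta,b$,
\begin{equation}\label{small}
C\fe\le e^{-\sigma\tau/20}+b^2\qquad\text{on }\cA\setminus\cI .
\end{equation}
The quantity $\lambda=f/\Pi$ will be the damping rate in the maximum principle.

\subsection{The growth rate of the wave}

\begin{lemma}\label{rate}
\emph{(B2)} holds strictly. For $\tau\ge\tau_2$ we have $\lambda\gtrsim\big(d\log(e+\theta/d)\big)^{-1}$ on $\cA'$, with a constant independent of $\beta$.
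\end{lemma}

\begin{proof}
\textbf{Step 1: the bound on $\theta$.} By Lemma \ref{nonlocal}(b), there is $C_2\ge1$, independent of $K$, with the following property. If $d_0>C_2\Lambda$, then $bq=1/2$ at some $d_*\le C_2\Lambda$. If $d_0\le C_2\Lambda$, put $d_*=d_0$, where $1/\Pi=0$. In both cases \eqref{alg} gives $\cT(d_*)=t+d_*/V$. By (B3),
\[
\theta=\cT_0-t\le3(1+e^{50})d_*\le3C_2(1+e^{50})\min\{d_0,\Lambda\}.
\]
We take $K\ge24C_2(1+e^{50})$.

\textbf{Step 2: a bound on $\Pi$.} Suppose that $p(t)\ge c_0\bar p(t)$ for some $c_0>0$. The function $\bar pe^{-\epsilon\tau}$ is nondecreasing. So for $t'<t$, with $z=\tau(t)-\tau(t')$,
\[
p(t')\le c_0^{-1}p(t)e^{-\epsilon z},\qquad t-t'\ge c_0\theta(t)(e^{\epsilon z}-1)/\epsilon .
\]
By \eqref{exp} and \eqref{small}, $\int_{t'}^t(m+bqN_\eta)\le1+3bz$ along trajectories in $\cA'$. Duhamel's formula gives
\begin{equation}\label{Pibound}
\Pi\le\frac{Ce^{3b\tau}}{\xi}+Cb\int_0^\infty\frac{e^{3bz}\dd z}{d+c_0\theta(e^{\epsilon z}-1)/\epsilon}
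\le\frac{Ce^{3b\tau}}{\xi}+C(c_0,\epsilon)\,bp\log\Big(e+\frac\theta d\Big).
\end{equation}
Let $d\le d_0/2$. For $\tau\le2/b$ we have $\xi\asymp d_0$, so the first term is $O(1/L)$. For $\tau\ge2/b$ we have $\xi\gtrsim d_0^{1+Cb}\gtrsim e^{-0.7\tau}$, while $p\gtrsim1/\Lambda\ge e^{0.75\tau}$. The first term is then much smaller than $bp$.

For $\tau\ge\tau_2$ we have $\bar p=C_1/L$, so we may take $c_0=4/C_1$. Then \eqref{Pibound} gives the lower bound on $\lambda$.

\textbf{Step 3: the bound on $p$.} Suppose that $p\ge\bar p/2$ at some time. Apply \eqref{Pibound} with $c_0=1/2$ at $d=\kappa\theta$. At this point
\[
\Pi\gtrsim p\big(\tfrac12-bq\big),\qquad \tfrac12-bq\ge b\big(\log(pL)-C\big),\qquad pL\ge C_1/2,
\]
with constants independent of $C_1$. For large $C_1$ the last term of \eqref{Pibound} is absorbed, leaving
\[
p\big(\tfrac12-bq\big)\lesssim e^{3b\tau}/\xi .
\]
This is impossible for $\tau\ge2/b$, because $\frac12-bq\ge b$. For $\tau\le2/b$ it gives $\nu^{-\epsilon}(\frac12-bq)\lesssim1$. If $\nu\ge e^{-1/(4b)}$, then $\frac12-bq\ge1/5$, and this fails for small $\delta$. Otherwise $\nu^{-\epsilon}b\gg1$, and it fails again.
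\end{proof}

\subsection{The sign of $\Pi_d$}
We shall repeatedly use the identity
\begin{equation}\label{comm}
D(V\varphi_d)=V(D\varphi)_d+(V_t/V)\,V\varphi_d .
\end{equation}

\begin{lemma}\label{sign}
On $\cA'$ we can write $-V\Pi_d=P_1+P_2$, where
\[
cb\min\{p/d,1/d^2\}\le P_1\le\frac{3V\Pi}{2d},\qquad|P_2|\le2\Pi^2+\frac{Cb\fe\,\Pi}{d}.
\]
\end{lemma}

\begin{proof}
Put $\tilde m=m+bqN_\eta$. By \eqref{comm}, $P=-V\Pi_d$ solves
\[
DP=(\tilde m+V_t/V)P-Vf_d-V\tilde m_d\Pi .
\]
Let $P_1$ solve this equation without the last term, with $P_1(t_0)=bp/(d+pd^2)$. By \eqref{exp}, $-df_d/f=1+O(b+\fe)$. The lower bound follows by integrating the positive source $-Vf_d$ over the last time interval of length $\kappa\min\{d,\theta\}$. If that interval reaches $t_0$, we use the initial value instead.

The function $P_3=\frac{3V\Pi}{2d}-P_1$ is positive at $t_0$, and
\[
DP_3-(\tilde m+V_t/V)P_3=\frac Vd\Big(\frac32f+df_d\Big)+\frac{3V\Pi}{2d}\Big(\frac Vd-V_d\Big)\ge0 .
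\]
This proves the upper bound.

By (I2), $|P_2|\le\Pi^2$ at $t_0$. By \eqref{exp},
\[
D\frac{P_2}{\Pi^2}=\Big(-2\lambda+O\Big(\frac{b\fe}d\Big)\Big)\frac{P_2}{\Pi^2}+O\big(\lambda(b+\fe)\big)+O\Big(\frac{b\fe}{d^2\Pi}\Big).
\]
The first source is at most $\lambda/4$. Outside $\cI$ the second source is $O(\lambda\fe)$, and so is also at most $\lambda/4$. The error in the coefficient has a small time integral inside $\cI$. Outside $\cI$ it has a small integral for $\tau\le\tau_2$, by \eqref{small}, and it is less than $\lambda$ for $\tau\ge\tau_2$, by Lemma \ref{rate}. These terms therefore contribute at most $2\Pi^2$ to $P_2$.

Inside $\cI$, $\Pi$ increases along trajectories up to a bounded factor. There the second source contributes $O\big(\Pi\int b\fe\,d^{-2}\dd t\big)=O(b\fe\Pi/d)$.
\end{proof}

\subsection{The barrier}

\begin{lemma}\label{barrier}
$|s|\le\cB/2$ on $\cA$.
\end{lemma}

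\begin{proof}
Define
\[
\Psi=n^{-b^{3/2}}\exp\big(\Gamma(\tau)+b^{1/2}\fe\big),\qquad\Gamma(\tau(t_0))=1,\qquad
\Gamma'=\begin{cases}15b+e^{-\sigma\tau/20},&\tau<\tau_2,\\-\beta,&\tau>\tau_2.\end{cases}
\]
On $\cA$ we have $\Psi=(1+o(1))e^\Gamma$. Also $\Gamma(\tau_2)\le47$, so $\cB\lesssim\Psi\le\cB/2$. Moreover,
\begin{equation}\label{DPsi}
D\log\Psi=p\,\Gamma'+\Big(b^{3/2}+\frac\sigma4b^{1/2}\fe\Big)\frac{V-pd}{Z},
\end{equation}
and $V-pd\ge1/4$ on $\cI$. By (I2), $|s|<\Psi$ at $t_0$. Consider a first point of $\overline\cA$ where $|s|=\Psi$, say $s=\Psi$. Its backward trajectory lies in $\overline\cA$, so $Ds\ge D\Psi$ there. We derive a contradiction. All the inequalities below extend by continuity to $d=d_0$.

\textbf{Step 1: the core $d\le A\ell$.} Here $\Pi\asymp p$, $|\Pi_d|\lesssim p/\ell$, $|q_t|_1\lesssim p$ and $|g|_1\lesssim\cB p\ell$. Equations \eqref{eqT} and \eqref{comm} give $|Ds|\lesssim b\cB/\ell$. On the other hand, $D\log\Psi\gtrsim b^{1/2}/\ell$, because $p\ell$ is exponentially small whenever $\Gamma'<0$. So the point lies in $\cA'$.

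\textbf{Step 2: the equation for $s$.} On $\cA'$, equation \eqref{eqT} reads
\[
D\cT=-(\lambda+m)\big(\cT-\cT_0+g/q_t\big),\qquad g/q_t=O_1(\cB d\fe).
\]
Apply \eqref{comm}. By \eqref{exp}, the terms $-ms$ and $(V_t/V)s$ cancel to leading order, and
\begin{equation}\label{eqs}
Ds=-\lambda s-V\lambda_d\int_0^d\frac sV+\cB\,O\Big((\lambda+d|\lambda_d|)\fe+bp(b+\fe)+\frac{b\fe}{d}\Big).
\end{equation}
Put $\Theta=dP_1/(V\Pi)$. Lemma \ref{sign} gives
\[
0\le\Theta\le\tfrac32,\qquad\lambda\Theta\gtrsim\lambda^2\min\{d,\theta\}.
\]
Since $-d\lambda_d=\lambda(-df_d/f+d\Pi_d/\Pi)$ and $2df/V\le10bp$, it also gives
\[
d|\lambda_d|\le\lambda|1-\Theta|+10bp+C\lambda(b+\fe),\qquad|1-\Theta|\le1-\Theta/3 .
\]
From $|V_d|\lesssim b/Z$ and the form of $\Psi$ we have
\[
V\int_0^d\frac\Psi V\le d\,\Psi\,(1+Cb+C\fe).
\]
Inserting these bounds into \eqref{eqs}, we find at the touching point
\begin{equation}\label{touch}
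\frac{Ds}{\Psi}\le-3c\lambda^2\min\{d,\theta\}+12bp+C\lambda(b+\fe)+\frac{Cb\fe}{d},
\end{equation}
where $c>0$ is independent of $\beta$.

\textbf{Step 3: absorbing the errors.} By Young's inequality,
\[
C\lambda b\le c\lambda^2\min\{d,\theta\}+C'b^2(p+1/d).
\]
Inside $\cI$ we have $\lambda\lesssim b/(d(\frac12-bq))$. There either $bq\le1/4$, or $\fe\le b^2$ and $\frac12-bq\ge b$. Hence $\lambda\fe\lesssim(b\fe+b^2)/d$. Outside $\cI$ we use instead
\[
C\lambda\fe\le c\lambda^2\min\{d,\theta\}+C'\fe^2p,\qquad b\fe/d\lesssim\fe p,
\]
together with \eqref{small}. In both cases, subtracting \eqref{DPsi} from \eqref{touch} gives
\[
\frac{Ds-D\Psi}{\Psi}<-c\lambda^2\min\{d,\theta\}+p\big(14b+e^{-\sigma\tau/20}-\Gamma'\big).
\]
For $\tau\le\tau_2$ the right-hand side is negative by the choice of $\Gamma$. For $\tau>\tau_2$, Lemma \ref{rate} gives $c\lambda^2\min\{d,\theta\}\ge c'p$ with $c'$ independent of $\beta$. The right-hand side is then negative if $\beta\le c'/2$. This is the desired contradiction.
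\end{proof}

Lemmas \ref{nonlocal}, \ref{ahead}, \ref{outer}, \ref{rate} and \ref{barrier} prove Proposition \ref{close}.

\section{Convergence to a self-similar profile}\label{sec:conv}

We now prove Theorem \ref{main}. In statements about the limit $t\to T^-$, constants may depend on $b$.

\subsection{The blowup rate}
By \eqref{speed}, $T<\infty$. If $\ell$ stayed bounded below, (B4), (B6) and Lemma \ref{nonlocal}(a) would bound $h$ in $C^{2,\alpha}$, and the solution would continue. So $\ell\to0$.

For $\tau\ge\tau_2$ we have $\theta\asymp\ell$ by (B2), and $\theta'=-1+O(\ell^\beta)$ by \eqref{thetaprime}. Therefore
\[
\theta=(T-t)\big(1+O((T-t)^\beta)\big),\qquad\frac{T-t}{\ell}=M_a+O((T-t)^\beta)
\]
for some $M_a>0$. By Lemma \ref{ahead}(d), the particle at the origin freezes, so $d_0$ stays bounded below. We have $|h|\lesssim1/Z$ and $Z\gtrsim|x-x_s|^2$ on $[-r,r]$. It follows that $h$ is bounded away from $x_s$. By Lemma \ref{nonlocal}(a), $x_s$ stays at a positive distance to the right of the origin.

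\subsection{The profile}
Put $\cG(X,t)=G(x_s+\mu X,t)/\ell$, so that $\cG(0)=i$ and $|\cG'(0)|=1$. Then
\[
\partial_\tau\cG=\cG'\cdot\big(\Xi/\mu+\text{a real affine function of }X\big).
\]
By Lemma \ref{nonlocal}(c), the bracket is a real affine function plus an error that is $O(e^{-\beta\tau})$ in $C^{1,\alpha}_{\rm loc}$. The two normalizations at $X=0$ force the affine function to be $O(e^{-\beta\tau})$ as well. So $\cG$ converges exponentially in $C^{1,\alpha}_{\rm loc}$ to a limit $\bar\cG$. Being bounded in $C^{2,\alpha}_{\rm loc}$, it also converges in $C^2_{\rm loc}$.

The function $\tilde\Omega=(T-t)\omega(x_s+\mu X,t)$ therefore tends to $\Omega=M_a\Im(1/\bar\cG)$. Its Hilbert transform converges to $H\Omega=-M_a\Re(1/\bar\cG)$, because the bound $|h|\lesssim1/Z$ controls the tails. The same bound gives $(T-t)\|\omega\|_{L^\infty}\to\|\Omega\|_{L^\infty}$.

With $\tilde U=\int_0^XH\tilde\Omega$, equation \eqref{gclm} becomes
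\[
(T-t)\tilde\Omega_t+(c_lX+c_s+a\tilde U)\tilde\Omega_X=(\tilde U_X-1)\tilde\Omega,
\]
where $c_l=-(T-t)\mu'/\mu$ and $c_s=(T-t)(au(x_s)-x_s')/\mu$. Evaluate this at two points where $\Omega_X\ne0$. It follows that $c_l$ and $c_s$ converge, at a rate $O((T-t)^\beta)$, to limits $\gamma$ and $\bar c$. Thus $\mu/(T-t)^\gamma$ has a positive limit, and
\[
v\,\Omega_X=(U_X-1)\Omega,\qquad v=\gamma X+\bar c+aU .
\]
By Lemma \ref{nonlocal}(a), $|\log|G'(x_s)||\le C(1+e^{-1/(20b)}\tau)$ with $C$ independent of $b$. Hence $|\gamma-1|\le Ce^{-1/(20b)}$. Also $x_s'=O(\ell^{-\alpha})$ is integrable, so $x_s\to x_*>0$.

By Lemma \ref{ahead}(a), $\Omega<0$ on $X\le0$. The function $v$ is a positive multiple of the limit of $V+R/(T-t)$, so $v(0)>0$. On $X\ge0$ we have $U_X\le0$, so $v$ increases there. The linear equation for $\Omega$ then gives $\Omega<0$ on all of $\R$. At any zero of $v$ we must have $U_X=1$, and so $v'=\gamma-b>0$. Hence $v$ has exactly one zero, which lies at $d\asymp T-t$. Translating this zero to $X=0$ and rescaling $X$ gives \eqref{profile} and the convergence in part (1).

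Since $U_X=O(|X|^{-1/2})$, the equation gives $\Omega_X/\Omega=-1/(\gamma X)+O(|X|^{-3/2})$. This yields the stated tails. By Lemma \ref{nonlocal}(d), $\int\rho\varphi$ stays bounded for a cutoff $\varphi$. The negative part of $\rho$ is bounded, since it is carried by particles that stay away from the wave. So $\rho$ is bounded in $L^1$, and
\[
\limsup_{t\to T^-}\,(T-t)^{\gamma-1}\int_{|X|\le X_1}|\Omega|\le C\qquad\text{for every }X_1 .
\]
This excludes $\gamma<1$. It also excludes $\gamma=1$, for which the tails are not integrable. Hence $\gamma>1$.

To prove smoothness, suppose that $\Omega\in C^{j,\alpha}_{\rm loc}$ with $j\ge2$. The equation gains a derivative away from $X=0$. Rescale $X$ so that $x_s$ corresponds to $X=1$. On $[-\frac12,\frac12]$ we then have $v=X+O(b)$ and $\Omega=O(e^{-c/b})$ in $C^{2,\alpha}$. For a fixed cutoff $\chi$, the function $\varphi=\partial^j\log|\Omega|$ solves
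\[
v\varphi'+jv'\varphi=H(\chi\Omega\varphi)+\psi,\qquad\psi\in C^{1,\alpha}.
\]
In the variable $v$, the left-hand side has the inverse $\psi\mapsto\int_0^1z^{j-1}(\psi/v')(zv)\dd z$. This operator is bounded on $C^\alpha$ and on $C^{1,\alpha}$, uniformly in $j$. Since $\Omega$ is small, the equation is a contraction in both spaces. Hence $\varphi\in C^{1,\alpha}$, and induction gives $\Omega\in C^\infty$. This proves parts (1)--(3).

\subsection{The limit $a\to0^-$}
By Lemma \ref{inner}, the slope of the limiting curve tends to zero locally as $b\to0$. The representation of $\log G'$ in Step 1 of the appendix then shows that $\bar\cG\to X+i$ locally. This gives the shape asserted in (4), and $\|\Omega\|_{L^\infty}=(1+o(1))M_a$.

For $\cG=X+i$ we have $\rho=(1+X^2)^{-1}$ and $u=-\frac12\log(1+X^2)$. By \eqref{riccati}, as $|X|\to\infty$,
\[
q=\log|X|-\frac12-\frac1{2\pi}\int_\R\frac{\log(1+y^2)}{1+y^2}\dd y+o(1)=\log|X|-\frac12-\log2+o(1).
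\]
By Lemma \ref{nonlocal}(b), the oscillation of $q-\log n$ on $\cA\cap\{n\ge X_1\}$ is $O(X_1^{-\sigma/2})$, uniformly in $b$. So the point $d_*$ where $bq=1/2$ satisfies
\[
\log\frac{d_*}\ell=\frac1{2b}+\frac12+\log2+o(1).
\]
At this point $V=1+o(1)$ and $\cT=t+d_*/V$. Since $s\to0$ as $t\to T^-$, we get $T-t\sim\theta\sim d_*/V$. Hence $M_a=(2\sqrt e+o(1))e^{1/(2b)}$, which proves (4).

\subsection{Stability}
Fix $b$, and let $t_2$ be a time with $\tau(t_2)>\tau_2$. For $t\ge t_2$, the distance $d_0$ stays comparable to $d_0(t_2)$. The particles with $0\le d\le d_0/2$, which include those in $\cA$, therefore have labels $\xi\ge\xi_*$ for some $\xi_*>0$.

Take a nearby datum, and define $d_0$ and $\xi$ by the particle at the origin as before. By continuous dependence, (I2) holds for $\xi\ge\xi_*/2$. Likewise (B1)--(B6) hold strictly on $[t_0,t_2]$, with (B3) restricted to those labels. The restricted zone is invariant under backward trajectories, and it contains the segment joining any of its points to $d=0$.

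For $t\ge t_2$, the arguments of Sections \ref{sec:traj} and \ref{sec:max} use (I2) and (B3) only in this zone. The vanishing in (I1) enters only through bounds of the form $|E(t_0)|_2\lesssim Z^2$ at scales $Z\gtrsim\xi_*$, and these also persist. So Proposition \ref{close} holds on $[t_2,T)$ for the perturbed solution, and the proof of (1)--(3) applies unchanged. This proves (5) and completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Estimates for the nonlocal terms}\label{app}

We prove Lemma \ref{nonlocal}. Say that a weight $m$ has order in an open interval $I$ if $Y^{-\gamma_1}m$ is increasing and $Y^{-\gamma_2}m$ is decreasing in $Y$, up to constant factors, for some $\gamma_1,\gamma_2\in I$. We use three standard facts.
\begin{itemize}
\item[(H1)] If $f$ is compactly supported, $|f|_1\le m$, and $m$ has order in $(-1,1)$, then $|Y(\cC f)'|_0\lesssim m$.
\item[(H2)] If instead $m$ has order in $(1,2)$, then $\cC f$ minus the real part of its first Taylor polynomial at $x_s$ is $O_1(m)$.
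\item[(H3)] If $\rho$ is supported in a unit interval, then locally $\|\cK(u,\rho)\|_{C^{j,\alpha}}\lesssim\|u'\|_{C^{j,\alpha}}\|\rho\|_{C^{j,\alpha}}$.
\end{itemize}
The first two follow from the Plemelj--Privalov estimate near $y=x$ and dyadic summation elsewhere. The third is the H\"older estimate for the first Calder\'on commutator, combined with the Leibniz rule. Let $\chi$ be a cutoff equal to $1$ on $[-3r,3r]$ and supported in $[-4r,4r]$.

\medskip\noindent\textbf{Step 1: the parametrization.}
By (B6), $|E_R|_1+|YG''/G'|_0\lesssim r$ for $r/2\le|x|\le4r$. For small $r$, (B4) thus holds strictly there. By (B4) and (B6), neither $h$ nor $h'$ vanishes on the boundary of the half-disc $|z|\le2r$. They have no zeros inside it at time $t_0$, and hence none later, by the argument principle. So $\log G'$ is holomorphic in the half-disc.

Condition (B4) gives $Z\asymp Y|G'|$ on the real segment. It also shows that the norms $|\cdot|_j$ in $R$ and in $x$ are equivalent for $j\le2$. Therefore $\arg G'=\arctan E_R=O_1(\epsilon\varsigma)$. Write
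\[
\log G'=\cC(\chi\arg G')+\Phi .
\]
The function $\Phi$ is real on $[-2r,2r]$ and extends to the disc by reflection. On the circle $|z|=2r$, (H1) and (B6) give $|r\Phi'|\lesssim\epsilon\varsigma(r)$. The maximum principle and (H1) then give $|YG''/G'|_0\le C\epsilon\varsigma$, with $C$ independent of $\epsilon$ and $r$. In particular, $|G'|$ varies between two scales by at most the power $C\epsilon$ of their ratio. This proves (a).

\medskip\noindent\textbf{Step 2: the function $q$.}
We have $|\rho|_2\lesssim\varsigma/Z$ and $|w|_2\lesssim1/Z$ on $[-4r,4r]$. In this step, $x$ and $y$ are measured from $x_s$. For $|x|\lesssim\mu$, (H3) and dyadic summation give $|q|_2\lesssim1$.

Let $|x|\ge\mu$. Take a cutoff $\chi_0$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, and put
\[
\mathsf m(x)=\frac1\pi\int\chi_0(y/x)\rho(y)\dd y,\qquad I(x)=\frac1\pi\int\chi_0(y/x)\rho(y)\big(u(y)-u(x)\big)\dd y .
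\]
Then
\[
w=-\mathsf m/x+O_2(\varsigma/Z),\qquad\cK(u,\rho)=I/x^2+O_2(\varsigma/Z^2).
\]
Indeed, the region $|y|\asymp|x|$ is covered by (H3) and the Plemelj--Privalov estimate. For $|y|\ll|x|$ we expand the kernel, and the remainder gains a factor $|y/x|$. For $|x|\ll|y|\le4r$ the dyadic sums converge. By (B6), the region $|y|\ge4r$ contributes $O(Z^{-\alpha})$, which is smaller than the stated errors.

Step 1 gives $xR_x/R=1+O_1(\varsigma)$. Since $w=-R^{-1}(1+O_2(\varsigma))$, it follows that
\[
xI'=-xw\,\mathsf m+O_1(\varsigma x^2/Z^2)=\frac{x^2}{R^2}\big(1+O_1(\varsigma)\big),\qquad\Big|\frac{R^2I}{x^2}\Big|_2\lesssim n^\alpha .
\]
By \eqref{riccati}, $q=-\frac12+R^2I/x^2+O_2(\varsigma n^\alpha)$. Differentiating gives
\[
Rq_R=1+O_1(\varsigma n^\alpha),\qquad|q|_2\lesssim n^\alpha .
\]
Together with \eqref{basic}, this proves (b), and hence \eqref{coef} and \eqref{speed}.

\medskip\noindent\textbf{Step 3: away from the origin.}
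By Step 1 and (B6), $\|\rho\|_{L^1}\lesssim\ell^{-\alpha}$ and $|u(x)|\lesssim\ell^{-\alpha}+\log\langle x\rangle$. Also $w$ is bounded in $C^{2,\alpha}(|x|\ge r/16)$. By \eqref{basic} and \eqref{speed},
\[
\ell^{-2\alpha}\le L^{-1/2},\qquad\int_{t_0}^{t_1}L^{-1/2}\dd t\lesssim\delta^{1/2}.
\]
So on $|x|\ge r/8$, the flow map is locally close to the identity in $C^{2,\alpha}$, and $\int w\dd t$ is small in $C^{2,\alpha}$. On this set $\rho(t_0)$ is bounded in $C^{2,\alpha'}$ for some $\alpha'>\alpha$, uniformly in $\delta$. Hence the weighted bound in (B6) holds strictly, and $\rho(t)$ is close to $\Im h^*$ in $C^{2,\alpha}_{\rm loc}(|x|\ge r/8)$.

For a test function $\varphi$,
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\varphi=\frac{1-b}{2\pi}\iint\rho(x)\rho(y)\frac{\varphi(x)-\varphi(y)}{y-x}\dd x\dd y-b\int\rho u\varphi'=O(L^{-1/2}).
\]
This controls the contribution of $\{|x|\le r/4\}$ to $h$ on $|z|\ge r/2$, and so (B6) holds strictly. It also gives $\|h_t\|_{C^{1,\alpha}(|z|\ge r/2)}\lesssim L^{-1/2}$. Consequently $\dot h=\theta h_t-h$ is bounded in $C^{1,\alpha}(|z|\ge r/2)$.

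Put $\mathcal N=C_*\cB p\ell$. Since $p\gtrsim\ell^{-1/(N_0+1)}$ and $\cB\ge\ell^\beta$, the number $\mathcal N\ell^{-1+\sigma/2}$ is large. Thus (B5) holds strictly on $r/2\le|x|\le4r$. This proves (d).

\medskip\noindent\textbf{Step 4: the function $g$.}
The variation of $G$ corresponding to $\dot h$ is $\dot G=\theta G_t+G=G'\Xi$. On the real segment,
\[
\Im\Xi=\frac{R_xF}{|G'|^2}=O_1\big(\mathcal NYn^{1-\sigma/2}\big),
\]
and this weight has order in $(1,2)$. As in Step 1, $\Xi-\cC(\chi\Im\Xi)$ extends holomorphically to $|z|\le2r$. By Step 3 it is $O(\mathcal N\ell^{-1+\sigma/2})$ there. By (H2), we can subtract from $\Xi$ a real affine function, with coefficients of that size, so that the remainder $\tilde\Xi$ is $O_1(\mathcal NYn^{1-\sigma/2})$. This is the second claim in (c).

Let $\dot q$ be the variation of $q$ at fixed $x$ induced by $\dot h=h'\Xi$. Since $q$ is invariant under multiplication of $h$ by constants,
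\[
g=\dot q-q_R\Re\dot G .
\]
By affine covariance, a real affine $\Xi$ contributes nothing to this expression. We may therefore replace $\dot h$ by $\tilde h=h'\tilde\Xi$. This function is $O_1(\mathcal Nn^{1-\sigma/2}/Z)$ on $[-4r,4r]$, and it is $O(\mathcal N\ell^{-1+\sigma/2})$ outside. The corresponding variation of $Q$ is
\[
-\Re(h\tilde h)+\cK(\tilde u,\rho)+\cK(u,\Im\tilde h),\qquad\tilde u'=\Re\tilde h .
\]
Split these integrals as in Step 2. The region $|y|\asymp|x|$ is covered by (H3), and the dyadic sums over $|y|\gg|x|$ converge. The sums over $|y|\ll|x|$ lose at most a factor $n^\alpha$. Hence the variation of $Q$ is $O_1(\mathcal Nn^{1-\sigma/2+\alpha}/Z^2)$.

Finally, $|G'\tilde\Xi|_1\lesssim\mathcal NZn^{1-\sigma/2}$ and $|q|_2\lesssim n^\alpha$. We conclude that $|g|_1\lesssim\mathcal Nn^{1-\sigma/3}$, which is the first claim in (c). \qed

\end{document}
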